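\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\hat{\mathbf{x}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bo}{\mathbf{0}}

\title{Selfconfirming Equilibria in Network Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the players of a linear--quadratic network game see nothing but their own payoffs. Battigalli, Panebianco and Pin showed that the selfconfirming action profiles are then the Nash equilibria of games from which some players have withdrawn. We prove this characterization in full from two identities: the confirmation condition factors, and intersection distributes over union. A single contraction estimate then gives uniqueness, convergence and stability under their three conditions on the network. We also show that these conditions do not keep all the remaining players active, and we give a sharp bound that does.
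\end{abstract}

\noindent JEL classification: \textbf{C72}, \textbf{D83}, \textbf{D85}.

\section{Introduction}

A person who leaves a social platform stops finding out what she is missing. If she left because of a mistaken belief, nothing will correct it. Those who stay keep collecting evidence and adjust to one another. The outcome can persist without being a Nash equilibrium.

\citet{BPP}, henceforth BPP, turn this observation into a description of all the selfconfirming equilibria of a linear--quadratic network game with local externalities. That description, their Proposition 1, is the main theorem of their paper, and our purpose is to simplify its proof.\footnote{All numbers refer to the extended version of July 2022. Our counterexamples concern that version; we have not checked the corresponding statements in the journal article.}

\subsection{Introductory example}

Two users choose activity levels in $[0,4]$. User $i$ earns $a_i-\frac12a_i^2+a_ix_i$, where $x_i$ is half the activity of the other user. She does not know this last fact, and regards every $x_i\in[-2,2]$ as possible. A guess $\hat x_i$ predicts her payoff correctly when $a_i(\hat x_i-x_i)=0$. So either she is inactive, which any guess $\hat x_i\le-1$ makes optimal, or her guess is right and she plays $1+x_i$. The steady states therefore solve
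\[
a_1\left(a_1-1-\tfrac12a_2\right)=0,\qquad a_2\left(a_2-1-\tfrac12a_1\right)=0 .
\]
Picking one factor from each equation gives $(0,0)$, $(1,0)$, $(0,1)$ and $(2,2)$. Only the last profile is a Nash equilibrium.

\subsection{Preview of the model and results}

The general proof is the same computation. Each player imposes one condition of the form ``best reply \emph{or} justified inactivity.'' Expanding the conjunction of these conditions gives one term for each set of players, and that term is the set of Nash equilibria of the corresponding reduced game. This proves Proposition \ref{p:main} with no preliminary lemma.

We then turn to the companion results of BPP on uniqueness and learning. These concern three classes of networks, which BPP handle by separate matrix arguments. In each class the best-reply map of every reduced game is a contraction in one fixed norm. This gives uniqueness, local stability, and convergence of learning from arbitrary initial conjectures. One further assertion of BPP, that the equilibria of the reduced games are strictly positive, is false in all three classes. It plays no part in the main theorem.

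Section \ref{s:lit} reviews earlier work and Section \ref{s:frame} sets up the model. Sections \ref{s:local} and \ref{s:global} state the results without and with global externalities, and Section \ref{s:concl} concludes. Appendix \ref{a:proofs} contains the proofs. It begins with that of the main theorem, which can be read as soon as the theorem is stated. Appendix \ref{a:general} covers general payoffs and feedback.

\section{Related literature}\label{s:lit}

Selfconfirming, or conjectural, equilibrium goes back to \citet{B87} and \citet{FL}. \citet{BCMM} study how it depends on feedback. The payoffs used here are those of \citet{BCZ}. For a recent treatment of misspecified conjectures in such games, see \citet{ZH}.

The only proof of the characterization known to us is that of BPP. They compare the partitions induced by payoffs and by messages (their Remark 3) and deduce that exactly the active players observe the state (Remark 4). They describe the justifiable actions (Lemma 1), and then verify two inclusions, sorting profiles by their sets of active players (Lemma 3). The economic idea, that activity reveals the state and inactivity hides it, is theirs, and they explain it informally after the statement. We keep that idea and dispense with the four intermediate results. We also sort profiles differently, by a choice of one vanishing factor for each player, so that both inclusions become a single set identity. This device is familiar from linear complementarity problems \citep{CPS} and from the rest points of Lotka--Volterra systems \citep{HS}.

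Contraction of best replies is a standard tool as well. \citet{PO} use spectral and infinity norms in network games, and \citet{BKS} use weighted maximum norms. The rescaling of symmetrizable networks is in \citet{BKD}. We claim no novelty for uniqueness of Nash equilibrium under these conditions. Our use of the method is to control learning paths along which players drop out.

\section{Framework}\label{s:frame}

\subsection{Network games}

The set $I$ of players is finite. Player $i$ has action set $A_i=[0,\bar a_i]$ with $\bar a_i>0$, and $\bA=\times_{i\in I}A_i$. She is \textbf{active} if $a_i>0$. Fix a real matrix $\bZ=(z_{ij})$ with zero diagonal and a number $\gamma\ge0$. The local and global \textbf{payoff states} of $i$ at $\ba\in\bA$ are
\[
\ell_i(\ba)=\sum_{j\ne i}z_{ij}a_j,\qquad g_i(\ba)=\gamma\sum_{j\ne i}a_j .
\]
She knows only that they lie in given intervals $X_i=[\underline x_i,\bar x_i]\supseteq\ell_i(\bA)$ and $Y_i=[0,\bar y_i]\supseteq g_i(\bA)$. After play she observes her payoff
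\[
v_i(a_i,x_i,y_i)=\alpha_ia_i-\tfrac12a_i^2+a_ix_i+y_i,\qquad\alpha_i>0,
\]
and nothing else. Her \textbf{best reply} to $x_i$ is
\begin{equation}\label{e:br}
r_i(x_i)=\min\{\bar a_i,\max\{0,\alpha_i+x_i\}\}.
\end{equation}

\subsection{Selfconfirming equilibrium}

\begin{definition}[BPP]
Actions $\ba\in\bA$ and conjectures $(\hat x_i,\hat y_i)\in X_i\times Y_i$, $i\in I$, form a \textbf{selfconfirming equilibrium} (SCE) if every player $i$ satisfies
\begin{enumerate}
\item (rationality) $a_i=r_i(\hat x_i)$;
\item (confirmation) $v_i(a_i,\hat x_i,\hat y_i)=v_i(a_i,\ell_i(\ba),g_i(\ba))$.
\end{enumerate}
\end{definition}

An action profile is \textbf{selfconfirming} if it is part of an SCE.

\section{Local externalities}\label{s:local}

In this section $\gamma=0$ and $Y_i=\{0\}$, so we omit $y_i$. We write $\bA^{SCE}_{\bZ}$ for the set of selfconfirming action profiles.

\subsection{Structure of the SCE set}

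The players who can justify inactivity form the set
\[
I_0=\{i:0\in r_i(X_i)\}=\{i:\underline x_i\le-\alpha_i\}.
\]
The \textbf{reduced game} on $J\subseteq I$ holds every player outside $J$ at $0$. Its set of Nash equilibria is
\[
\bA^{NE}_{J,\bZ}=\{\ba_J\in\times_{j\in J}A_j: a_j=r_j(\ell_j(\ba_J,\bo_{I\setminus J}))\text{ for all }j\in J\}.
\]
For $J=\emptyset$ we read $\bA^{NE}_{J,\bZ}\times\{\bo_{I\setminus J}\}$ as $\{\bo_I\}$. Here is the main theorem.

\begin{proposition}[BPP, Proposition 1]\label{p:main}
For every network $\bZ$,
\begin{equation}\label{e:main}
\bA^{SCE}_{\bZ}=\bigcup_{J:\,I\setminus J\subseteq I_0}\bA^{NE}_{J,\bZ}\times\{\bo_{I\setminus J}\}.
\end{equation}
Moreover, for every $\ba\in\bA^{SCE}_{\bZ}$ and $i\in I$,
\begin{align*}
a_i=0&\ \Rightarrow\ \underline x_i\le-\alpha_i,\\
a_i>0&\ \Rightarrow\ \alpha_i+\ell_i(\ba)>0\ \text{ and }\ a_i=\min\{\bar a_i,\alpha_i+\ell_i(\ba)\}.
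\end{align*}
\end{proposition}

The term $J=I$ shows that Nash equilibria are selfconfirming. When $I_0=\emptyset$ it is the only term, and the two sets coincide. In general the terms may overlap, since a member of $J$ may have $0$ as her true best reply.

\subsection{Uniqueness and activity in the reduced games}

For nonempty $J\subseteq I$, let $\bZ_J$ be the principal submatrix on $J$, and let $\rho$ denote spectral radius. We call $J$ \textbf{regular} if at least one of the following holds:
\begin{itemize}
\item[(a)] $|z_{ij}|<1/|J|$ for all $i,j\in J$;
\item[(b)] $z_{ij}\le0$ for all $i,j\in J$, and $\rho(\bZ_J)<1$;
\item[(c)] $\bZ_J=\bW\mathbf S$ with $\mathbf S$ symmetric and $\bW$ diagonal with positive diagonal entries, and $\rho(\bZ_J)<1$.
\end{itemize}
These cover the three conditions in Propositions 2 and 4 of BPP.\footnote{Their Proposition 2 places the spectral bound in (c) on $\bW^{1/2}\mathbf S\bW^{1/2}$, which is similar to $\bZ_J$.}

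\begin{proposition}\label{p:unique}
Let $J$ be regular and $K\subseteq J$. The reduced game on $K$ has exactly one Nash equilibrium $\ba^{NE}_K$. If $I\setminus K\subseteq I_0$, then $(\ba_K^{NE},\bo_{I\setminus K})$ is selfconfirming.
\end{proposition}

Proposition 2 of BPP adds that $\ba_J^{NE}$ is strictly positive. This can fail under each condition.

\begin{example}\label{x:pos}
Let $J=I$, and let $\alpha_i=1$ and $\bar a_i=2$ for all $i$. Consider
\[
\bZ=\frac29\begin{pmatrix}0&-1&-1&-1\\-1&0&1&1\\-1&1&0&1\\-1&1&1&0\end{pmatrix},
\qquad
\bZ'=-\frac1{10}\begin{pmatrix}0&6&6\\6&0&1\\6&1&0\end{pmatrix}.
\]
The matrix $\bZ$ satisfies (a). It is symmetric with absolute row sums $\frac23$, so it also satisfies (c). Its unique equilibrium is $(0,\frac95,\frac95,\frac95)$, because $1+\frac49\cdot\frac95=\frac95$ and $1-\frac23\cdot\frac95<0$.

The matrix $\bZ'$ has eigenvalues $-\frac9{10},\frac1{10},\frac45$, so it satisfies (b) and (c). Its unique equilibrium is $(0,\frac{10}{11},\frac{10}{11})$, because $1-\frac1{10}\cdot\frac{10}{11}=\frac{10}{11}$ and $1-\frac65\cdot\frac{10}{11}<0$.

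The same matrices contradict the positivity statements in Appendix C of BPP: $(\mathbf I-\bZ)^{-1}\mathbf 1=\frac1{11}(-3,21,21,21)$ and $(\mathbf I-\bZ')^{-1}\mathbf 1=\frac1{19}(-5,20,20)$.
\end{example}

A different entrywise bound does guarantee activity.

\begin{proposition}\label{p:pos}
Let $J$ consist of $m\ge2$ players with a common parameter $\alpha$. If $|z_{ij}|<1/(2m-3)$ for all $i,j\in J$, then every Nash equilibrium of the reduced game on $J$ is strictly positive. For every $m$, this becomes false if equality is allowed in the bound.
\end{proposition}

\subsection{Learning paths}

A \textbf{conjectural best-reply path} starts from some $\bx_0\in\times_iX_i$ and follows the rule
\[
a_{i,t}=r_i(\hat x_{i,t}),\qquad
\hat x_{i,t+1}=\begin{cases}\ell_i(\ba_t)&\text{if }a_{i,t}>0,\\ \hat x_{i,t}&\text{if }a_{i,t}=0.\end{cases}
\]
If the actions converge, so do the conjectures. A profile $\ba^*$ is \textbf{locally stable} if there is an SCE $(\ba^*,\bx)$ such that $\ba_t\to\ba^*$ whenever $\bx_0$ is close enough to $\bx$. Both notions are taken from BPP.

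\begin{proposition}\label{p:conv}
If the actions along a path converge, their limit is selfconfirming. They do converge whenever the initially active players all belong to one regular set.
\end{proposition}

For stability, the excluded players should strictly prefer inactivity under some conjecture. Let $I_0^*=\{i:\underline x_i<-\alpha_i\}$.

\begin{proposition}\label{p:stab}
Let $I\setminus K\subseteq I_0^*$ and $\ba^*\in\bA^{NE}_{K,\bZ}\times\{\bo_{I\setminus K}\}$. Then $\ba^*$ is locally stable in each of these cases:
\begin{itemize}
\item[(i)] $\rho(\bZ_K)<1$, and $0<a_i^*<\bar a_i$ for all $i\in K$;
\item[(ii)] $K$ is contained in a regular set.
\end{itemize}
\end{proposition}

Case (i) is Proposition 3 of BPP, who disregard the upper bounds on actions in this part of their analysis. Case (ii) gives the stability assertions of their Proposition 4, and allows the bounds to bind.\footnote{The positivity assertion of that proposition also fails. Take three players with $z_{12}=z_{23}=-\frac14$, all other entries zero, $(\alpha_i)=(1,5,8)$, $\bar a_i=9$ and $I_0^*=I$. Condition (a) holds and $(\frac14,3,8)$ is an equilibrium, but the reduced game on $\{1,2\}$ has equilibrium $(0,5)$.}

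\section{Local and global externalities}\label{s:global}

Now allow $\gamma>0$. The product that had to vanish in the introductory example can be offset by an error about the global state.

\begin{proposition}[BPP, Proposition 5]\label{p:glob}
A profile $(a_i,\hat x_i,\hat y_i)_{i\in I}\in\times_i(A_i\times X_i\times Y_i)$ is an SCE if and only if, for every $i$,
\begin{enumerate}
\item $\hat x_i\le-\alpha_i$ and $\hat y_i=g_i(\ba)$ when $a_i=0$;
\item $a_i=\min\{\bar a_i,\alpha_i+\hat x_i\}$ and $\hat y_i=g_i(\ba)+a_i(\ell_i(\ba)-\hat x_i)$ when $a_i>0$.
\end{enumerate}
\end{proposition}

Here our proof is the same calculation as that of BPP. We include it to complete the description of the equilibria.

\section{Conclusion}\label{s:concl}

The structure of the selfconfirming set depends on one fact about feedback: a conjecture is confirmed exactly when it is correct or its holder is inactive. Restrictions on the network matter only for uniqueness, activity and learning. We have not revisited Propositions 6--9 of BPP, which concern restricted conjectures under global externalities, or their analysis of rationalizability.

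\appendix

\section{Proofs of Propositions}\label{a:proofs}

\subsection*{Proposition \ref{p:main}}

\begin{proof}
For each player $i$ put
\[
B_i=\{\ba\in\bA:a_i=r_i(\ell_i(\ba))\},\qquad O_i=\{\ba\in\bA:a_i=0\text{ and }i\in I_0\}.
\]
After cancellation, the confirmation condition reads
\begin{equation}\label{e:factor}
\bigl(\hat x_i-\ell_i(\ba)\bigr)\,a_i=0 .
\end{equation}
Some $\hat x_i\in X_i$ with $r_i(\hat x_i)=a_i$ makes the first factor vanish exactly when $\ba\in B_i$. Some such $\hat x_i$ exists and the second factor vanishes exactly when $\ba\in O_i$. Conjectures are chosen separately for each player, so the distributive law gives
\[
\bA^{SCE}_{\bZ}=\bigcap_{i\in I}(B_i\cup O_i)=\bigcup_{J\subseteq I}\Bigl(\,\bigcap_{j\in J}B_j\cap\bigcap_{i\notin J}O_i\Bigr).
\]
The term indexed by $J$ is empty unless $I\setminus J\subseteq I_0$, in which case it is $\bA^{NE}_{J,\bZ}\times\{\bo_{I\setminus J}\}$ by definition. This is \eqref{e:main}. The two implications are read off \eqref{e:br}: if $a_i=0$ then $\underline x_i\le\hat x_i\le-\alpha_i$, and if $a_i>0$ then $\ba\in B_i$.
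\end{proof}

\subsection*{Proposition \ref{p:unique}}

For $K\subseteq I$, define $T_K:\bA\to\bA$ by $T_K(\ba)_i=r_i(\ell_i(\ba))$ for $i\in K$ and $T_K(\ba)_i=0$ otherwise. The set of its fixed points is $\bA^{NE}_{K,\bZ}\times\{\bo_{I\setminus K}\}$. We identify profiles that vanish outside $J$ with vectors in $\mathbb R^J$.

\begin{lemma}\label{l:contr}
If $J$ is regular, there are a norm on $\mathbb R^J$ and a number $q<1$ such that
\[
\|T_K(\ba)-T_K(\mathbf b)\|\le q\|\ba-\mathbf b\|
\]
for all $K\subseteq J$ and all $\ba,\mathbf b\in\bA$ vanishing outside $J$.
\end{lemma}

\begin{proof}
Each $r_j$ is $1$-Lipschitz. Hence $|T_K(\ba)_j-T_K(\mathbf b)_j|\le|(\bZ_J(\ba-\mathbf b))_j|$ for all $j\in J$. It suffices to find a norm that is nondecreasing in the absolute values of the coordinates and satisfies $\|\bZ_J\bu\|\le q\|\bu\|$.

Under (a), take the maximum norm and $q=1-1/|J|$.

Under (b), the series $\mathbf p=\sum_{k\ge0}(-\bZ_J)^k\mathbf 1$ converges, with $\mathbf p\ge\mathbf 1$ and $-\bZ_J\mathbf p=\mathbf p-\mathbf 1$. Take $\|\bu\|=\max_j|u_j|/p_j$. Then $|(\bZ_J\bu)_j|\le(p_j-1)\|\bu\|$, so $q=\max_j(1-1/p_j)$ works.

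Under (c), take $\|\bu\|=\|\bW^{-1/2}\bu\|_2$. The matrix $\bW^{-1/2}\bZ_J\bW^{1/2}=\bW^{1/2}\mathbf S\bW^{1/2}$ is symmetric and similar to $\bZ_J$. Its Euclidean operator norm is therefore $q=\rho(\bZ_J)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unique}]
The profiles vanishing outside $J$ form a nonempty closed set that contains the range of $T_K$. By Lemma \ref{l:contr} and Banach's fixed point theorem, $T_K$ has exactly one fixed point. The second claim follows from \eqref{e:main}.
\end{proof}

\subsection*{Proposition \ref{p:pos}}

\begin{proof}
Let $w=\max_{i,j\in J}|z_{ij}|$. Suppose that some $i\in J$ is inactive in an equilibrium of the reduced game, and let $M$ be the largest action. Since $0$ is the best reply of $i$, we have $\alpha\le(m-1)wM$, and in particular $M>0$. A player choosing $M$ faces at most $m-2$ active co-players, so
\[
M\le\alpha+(m-2)wM\le(2m-3)wM .
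\]
Thus $w\ge1/(2m-3)$, contrary to the hypothesis.

For sharpness, let $w=1/(2m-3)$ and $\bar a_i=2\alpha$. Give weight $-w$ to all links involving player $1$, and weight $w$ to all other links. Then $a_1=0$ and $a_j=\alpha(2m-3)/(m-1)$ for $j\ne1$ is an equilibrium, since $\alpha-(m-1)wa_j=0$ and $\alpha+(m-2)wa_j=a_j$.
\end{proof}

\subsection*{Proposition \ref{p:conv}}

\begin{proof}
Let $K_t$ be the set of players active at time $t$. The learning rule gives
\begin{equation}\label{e:path}
\ba_{t+1}=T_{K_t}(\ba_t),\qquad K_{t+1}\subseteq K_t .
\end{equation}
So $K_t$ is eventually a constant set $K$, and from then on the path iterates the continuous map $T_K$. Players outside $K$ choose $0$ as a best reply, so $I\setminus K\subseteq I_0$. Any limit is a fixed point of $T_K$, hence selfconfirming by \eqref{e:main}. If $K_0$ lies in a regular set, the iteration converges by Lemma \ref{l:contr} and Banach's theorem.
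\end{proof}

\subsection*{Proposition \ref{p:stab}}

\begin{proof}
Put $\hat x_i=\ell_i(\ba^*)$ for $i\in K$, and $\hat x_i=\underline x_i<-\alpha_i$ for $i\notin K$. Then $(\ba^*,\bx)$ is an SCE. If $\bx_0$ is near $\bx$, then $\ba_0$ is near $\ba^*$ and vanishes outside $K$. By \eqref{e:path}, every $\ba_t$ then vanishes outside $K$.

(i) While $\ba_t$ is near $\ba^*$, all of $K$ is active and no truncation in \eqref{e:br} operates for these players. So $\ba_{t+1}-\ba^*=\bZ_K(\ba_t-\ba^*)$. The powers of $\bZ_K$ tend to zero, and in particular are bounded. A path that starts close enough therefore stays in this neighborhood and converges to $\ba^*$.

(ii) Let $P$ be the set of players active at $\ba^*$. Then $T_L(\ba^*)=\ba^*$ whenever $P\subseteq L\subseteq K$. In the norm of Lemma \ref{l:contr}, choose a ball centered at $\ba^*$ on which all of $P$ is active. If $\ba_t$ is in this ball, then $P\subseteq K_t\subseteq K$, and
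\[
\|\ba_{t+1}-\ba^*\|=\|T_{K_t}(\ba_t)-T_{K_t}(\ba^*)\|\le q\|\ba_t-\ba^*\| .
\]
Hence a path that starts in the ball stays in it and converges to $\ba^*$.
\end{proof}

\subsection*{Proposition \ref{p:glob}}

\begin{proof}
After cancellation, confirmation reads $\hat y_i-g_i(\ba)=a_i(\ell_i(\ba)-\hat x_i)$. By \eqref{e:br}, rationality means $\hat x_i\le-\alpha_i$ when $a_i=0$, and $a_i=\min\{\bar a_i,\alpha_i+\hat x_i\}$ when $a_i>0$.
\end{proof}

\section{General payoffs and feedback}\label{a:general}

Lemma 3 of BPP states \eqref{e:main} for a larger class of games, and the proof above covers that class too. Let $\ell_i$ be any map from the co-players' actions into $X_i$. Let $v_i(a_i,x_i)$ have a unique maximizer $r_i(x_i)$ for each $x_i$. Player $i$ observes a message $f_i(a_i,x_i)$, and confirmation means $f_i(a_i,\hat x_i)=f_i(a_i,\ell_i(\ba))$. Assume, as BPP do, that $f_i(0,\cdot)$ is constant and that $f_i(a_i,\cdot)$ is injective for $a_i>0$.

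\begin{proposition}
In this setting \eqref{e:main} holds with $I_0=\{i:0\in r_i(X_i)\}$.
\end{proposition}

\begin{proof}
The assumption on $f_i$ says that confirmation is equivalent to \eqref{e:factor}. The derivation of \eqref{e:main} from \eqref{e:factor} used nothing else about the game.
\end{proof}

Probabilistic conjectures require no new argument. Call such a conjecture confirmed if it gives probability one to the states that generate the observed message. This happens exactly when it is the point mass at $\ell_i(\ba)$ or $a_i=0$. So \eqref{e:main} still holds, provided $I_0$ denotes the players for whom $0$ is a best reply to some probabilistic conjecture.

In the games of BPP, the two definitions of $I_0$ agree, by the following standard argument (compare their Lemma 1). There $X_i$ is compact and $v_i$ is continuous and strictly quasi-concave in $a_i$, so $r_i$ is continuous. If $0\notin r_i(X_i)$, then $b=\min r_i(X_i)>0$ and $v_i(0,x_i)<v_i(b,x_i)$ for all $x_i$. Thus $0$ is strictly dominated and is a best reply to no conjecture. If instead $0\in r_i(X_i)$, it is a best reply to a point mass.

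\end{document}
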